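\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}{Theorem}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\avg}{\frac{1}{2\pi}\int_0^{2\pi}}

\begin{document}

\begin{flushleft}
{\Large\textbf{Relative Periodic Solutions Of The N-Vortex Problem Via
Trigonometric Polynomials}}

\bigskip
Claude. Autonomous unpublished manuscript
\end{flushleft}

\section*{Abstract}
Wang proved that, for $N\geq 3$ point vortices of positive vorticity in the
plane, a dense set of energy levels carries normalised relative periodic orbits
other than relative equilibria. We give a short self-contained proof. It uses no
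symplectic capacities, no holomorphic curves and no study of relative
equilibria, and its only topological ingredient is that a sphere is not
contractible. An appendix shows that at most finitely many energy levels are
missed.

\section{Introduction}
\label{sec:1}

\subsection{Point Vortices in the Plane}

Point vortices were introduced by Helmholtz \cite{helmholtz} as a model of an
ideal fluid, and Kirchhoff \cite{kirchhoff} wrote their equations in Hamiltonian
form. If the $j$-th vortex has position $z_j=x_j+iy_j\in\C$ and vorticity
$\Gamma_j$, and $\vz=(z_1,\dots,z_N)$, these equations are
\[
\Gamma_j\dot x_j=\frac{\partial H}{\partial y_j},\qquad
\Gamma_j\dot y_j=-\frac{\partial H}{\partial x_j},\qquad
H(\vz)=-\frac{1}{4\pi}\sum_{j<k}\Gamma_j\Gamma_k\log|z_j-z_k|^2 .
\]
Our standing assumption is
\begin{equation}
\Gamma_j>0\qquad(1\leq j\leq N). \tag{Hypo}\label{hyp}
\end{equation}
It has two consequences. First, $H$ becomes a continuous function
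$\C^N\to(-\infty,+\infty]$ when it is given the value $+\infty$ at collisions.
Second,
\[
\langle\vz,\vz'\rangle=\operatorname{Re}\sum_j\Gamma_jz_j\overline{z_j'}
\]
is a Euclidean inner product for which multiplication by $i$ is an isometry.
Norms, orthogonality and gradients on $\C^N$ and its subspaces will refer to
this product. The equations of motion then read
\begin{equation}
\dot\vz=-i\nabla H(\vz). \tag{H1}\label{H1}
\end{equation}

\subsection{Symmetries and First Integrals}

Let $V=\{\vz\in\C^N:\sum_j\Gamma_jz_j=0\}$. This is the orthogonal complement of
the translations $(c,\dots,c)$, $c\in\C$. Translations and rotations preserve
$H$, so away from collisions
\begin{equation}
\label{eq:sym}
\nabla H(\vz)\in V,\qquad
\langle\nabla H(\vz),i\vz\rangle=0,\qquad
\nabla H(e^{i\theta}\vz)=e^{i\theta}\nabla H(\vz).
\end{equation}
In particular $\sum_j\Gamma_jz_j$ and $I(\vz)=|\vz|^2=\sum_j\Gamma_j|z_j|^2$ are
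conserved, as is $H$.

\subsection{Normalised Orbits and the Main Theorem}

We use the terminology of Wang \cite{wang}.

\begin{Def}
An orbit $\vz(t)$ of \eqref{H1} is \textbf{normalised} if it lies in $V$ and
$I(\vz(t))=1$. A normalised orbit is
\begin{enumerate}
\item \textbf{relative periodic} if $\vz(t+T)=\gamma\,\vz(t)$ for all $t$, where
$T>0$ and $\gamma$ is an isometry of the plane acting on every vortex;
\item a \textbf{relative equilibrium} if $\vz(t)=e^{i\Omega t}\vz(0)$ for some
$\Omega\in\R$;
\item a \textbf{non-trivial normalised relative periodic orbit (NTNRPO)} if it
has the first property and not the second.
\end{enumerate}
\end{Def}

Let $\cH_0$, $\cH_1$ and $\cH_2$ be the sets of values of $H$ on normalised
orbits, on normalised relative equilibria and on NTNRPOs, respectively.

The motion of three vortices is integrable and is understood in detail; see Synge
\cite{synge} and the recent account of Gallay and \v{S}ver\'ak \cite{gallay}.
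Integrability fails in general for four vortices \cite{ziglin}. For larger $N$,
periodic solutions have been constructed from relative equilibria, by the
Lyapunov centre theorem \cite{carvalho} and, in planar domains, by perturbation
and continuation \cite{bartschdai,bartschgebhard}. The following global result is
the main theorem of \cite{wang}.

\begin{Thm}[Wang]
\label{Thm:Main}
Let $N\geq3$ and assume \eqref{hyp}. Then $\cH_2$ is a dense subset of $\cH_0$.
\end{Thm}

The condition $N\geq 3$ is implicit in \cite{wang}. It is necessary, because two
vortices of positive vorticity always rotate rigidly.

Wang first bounds the relative equilibria away from collisions and applies Sard's
theorem to find regular energy levels. The system is next reduced to
$\mathbb{CP}^{N-2}$ with Lim's coordinates \cite{lim}. The orbits then come from
two quoted theorems: the Hofer--Zehnder capacity of $\mathbb{CP}^{N-2}$ is
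finite, which Hofer and Viterbo \cite{hoferviterbo} proved with holomorphic
spheres, and finite capacity gives periodic orbits near a compact regular level
\cite{hzbook}. Holomorphic spheres are also the tool of the sequels
\cite{wangchoreo,wangsphere}.

The purpose of this article is to prove Theorem \ref{Thm:Main} without any of
these results. The starting point is that the first two vortices never collide.
We can therefore remove the rotations by keeping the direction of $z_1-z_2$ fixed.
This puts the whole reduced system inside a ball of a vector space, where a
periodic orbit can be found with Fourier series.

Both steps have precedents. It is classical that the complement of a hyperplane
in projective space is a symplectic ball (see e.g.\ \cite{biran}). Our chart is
the Cartesian form of the polar variables of Borisov, Kilin and Mamaev \cite{bkm},
which also appear in \cite[Appendix B]{wang}. Unlike those variables, it is
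regular at every collision-free configuration. The existence statement that we
need in a vector space, Theorem \ref{Thm:HZ}, is due to Hofer and Zehnder
\cite{hz87}, \cite[Chapter 3]{hzbook}, who built on the work of Viterbo
\cite{viterbo}. We prove it in full. The quadratic extension of the Hamiltonian
and the use of the sign of the action are theirs, the linking idea behind the
argument is that of Benci and Rabinowitz \cite{benci}, and approximation by
trigonometric polynomials goes back to Rabinowitz \cite{rabinowitz}. Our
contribution is to see that this linear setting suffices, and to shorten the
existence proof. We let one finite dimensional sphere flow upwards, which makes
fractional Sobolev spaces, the Leray--Schauder degree and minimax theorems
unnecessary.

The plan is as follows:
\begin{itemize}
\item Section \ref{sec:2} reduces the problem to a ball
(\textbf{Lemma \ref{Lem:lift}});
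\item Section \ref{sec:3} finds periodic orbits there
(\textbf{Theorem \ref{Thm:HZ}}) and completes the proof of
\textbf{Theorem \ref{Thm:Main}};
\item Section \ref{sec:4} observes that the same proof gives the symmetric orbits
of \cite{wang} (\textbf{Theorem \ref{Thm:Sym}}).
\end{itemize}
The appendix sharpens Theorem \ref{Thm:Main} and is not used in its proof.

\section{Reduction to a Ball}
\label{sec:2}

\subsection{The Reduced Hamiltonian}

The set
\[
W=\{\vz\in V:z_1=z_2\}
\]
is a complex hyperplane of $V$, of dimension $N-2\geq1$. Choose a unit vector
$\nu\in V$ orthogonal to $W$, so that $V=W\oplus\C\nu$ is an orthogonal sum.
Every unit vector of $V$ can be rotated to make its $\nu$-component real and
non-negative. It then has the form
\[
\sigma(w)=w+\sqrt{1-|w|^2}\;\nu,\qquad w\in W,\quad|w|\leq1 .
\]
Define $h:W\to(-\infty,+\infty]$ by
\[
h(w)=H(\sigma(w))\quad\text{if }|w|\leq1,\qquad\quad
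h(w)=+\infty\quad\text{if }|w|\geq1 .
\]
The two formulas agree when $|w|=1$, because $\sigma(w)=w$ is then a collision.
Hence $h$ is continuous, and it is smooth on the non-empty open set
$U=\{h<\infty\}\subset\{|w|<1\}$. It attains a finite minimum $h_*$, and
$\cH_0\subset[h_*,\infty)$. The reduced system is
\begin{equation}
\dot w=-i\nabla h(w),\qquad w\in U. \tag{H2}\label{H2}
\end{equation}

\subsection{Lifting Periodic Orbits}

\begin{Lem}
\label{Lem:lift}
If \eqref{H2} has a non-constant periodic solution on which $h=c$, then
$c\in\cH_2$.
\end{Lem}

\begin{proof}
Let $w(t)$ be the solution and $T>0$ a period. Put $r=\sqrt{1-|w|^2}>0$ and
$\zeta=\sigma(w)=w+r\nu$. By \eqref{eq:sym} we can write
$\nabla H(\zeta)=\xi+(\alpha+i\beta)\nu$ with $\xi\in W$ and
$\alpha,\beta\in\R$. The chain rule gives $\nabla h(w)=\xi-\mu w$, where
$\mu=\alpha/r$. Therefore
\[
-i\bigl(\nabla H(\zeta)-\mu\zeta\bigr)=\dot w+\beta\nu,
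\qquad\text{while}\qquad
\dot\zeta=\dot w+\dot r\nu .
\]
Both vectors are orthogonal to $\zeta$, the first by \eqref{eq:sym} and the second
because $|\zeta|=1$. They differ by a real multiple of $\nu$, and
$\langle\nu,\zeta\rangle=r\neq0$, so they are equal. It follows, again by
\eqref{eq:sym}, that
\[
\vz(t)=e^{-i\theta(t)}\zeta(t),\qquad\theta(t)=\int_0^t\mu(s)\,ds,
\]
solves \eqref{H1}. This orbit is normalised and has energy $c$. Since $\zeta$ and
$\mu$ are $T$-periodic, $\vz(t+T)=e^{-i\theta(T)}\vz(t)$.

If $\vz$ were a relative equilibrium, then $\zeta(t)=\lambda(t)\zeta(0)$ for
complex numbers $\lambda(t)$ of modulus one. The $\nu$-components of $\zeta(t)$
and $\zeta(0)$ are positive, so $\lambda(t)=1$ and $w$ would be constant.
\end{proof}

\section{Trigonometric Polynomials and Existence of Periodic Orbits}
\label{sec:3}

We shall apply the following statement to a cut-off of $h$.

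\begin{Thm}[Hofer--Zehnder]
\label{Thm:HZ}
Let $K:W\to[0,1]$ be smooth, equal to $0$ on a non-empty open set and equal to $1$
outside a compact set. Then $\dot w=-i\nabla K(w)$ has a non-constant periodic
solution.
\end{Thm}

\subsection{The Action Functional}

After a translation we may assume that $K$ vanishes near $0$. Choose $R>0$ such
that $K(w)=1$ for $|w|^2\geq R$. Choose a smooth function $g:\R\to[0,\infty)$ with
$g(s)=0$ for $s\leq R$ and $g(s)=\frac32s$ for large $s$. The function
$sg'(s)-g(s)$ has compact support, so we can fix $m>0$ larger than its maximum.
Set
\[
F(w)=mK(w)+g(|w|^2)\geq0 .
\]
This function vanishes near $0$ and equals $m+\frac32|w|^2$ outside a compact set.
Hence there is $C>0$ such that
\begin{equation}
\label{eq:F}
|w|^2-C\leq F(w)\leq C|w|^4,\qquad|\nabla F(w)-3w|\leq C\qquad(w\in W).
\end{equation}
For a $2\pi$-periodic function $u$ with values in $W$, we write $u_k$ for its
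Fourier coefficients and $\|u\|^2=\avg|u|^2dt=\sum_{k\in\Z}|u_k|^2$. If $u$ is of
class $C^1$, its action is
\[
A(u)=\avg\bigl(\langle-i\dot u,u\rangle-F(u)\bigr)\,dt
=\sum_{k\in\Z}k|u_k|^2-\avg F(u)\,dt .
\]

\begin{Lem}
\label{Lem:est}
Let $u=\sum u_ke^{ikt}$ be a trigonometric polynomial with values in $W$.
\begin{enumerate}
\item[(a)] If $u_k=0$ for all $k\geq1$, then $A(u)\leq0$.
\item[(b)] If $u_k=0$ for all $k\geq2$, then $A(u)\leq C$.
\item[(c)] If $u_k=0$ for all $k\leq0$ and $\sum k|u_k|^2=\frac1{2C}$, then
$A(u)\geq\frac1{4C}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) holds because $F\geq0$. For (b), \eqref{eq:F} gives
$A(u)\leq\sum(k-1)|u_k|^2+C\leq C$. For (c), apply Parseval's identity to
$u\otimes u$, which takes values in $W\otimes_{\C}W$ and has pointwise norm
$|u|^2$:
\[
\avg|u|^4dt=\sum_{l\geq2}\Bigl|\sum_{j+k=l}u_j\otimes u_k\Bigr|^2
\leq\sum_{j,k\geq1}(j+k-1)|u_j|^2|u_k|^2
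\leq\Bigl(\sum_{k\geq1}k|u_k|^2\Bigr)^2 .
\]
The first inequality is Cauchy--Schwarz for a sum of $l-1$ terms, and the second
is $j+k-1\leq jk$. By \eqref{eq:F},
$A(u)\geq\frac1{2C}-C\bigl(\frac1{2C}\bigr)^2=\frac1{4C}$.
\end{proof}

\subsection{A Periodic Orbit of Positive Action}

\begin{Lem}
\label{Lem:crit}
The equation $-2i\dot u=\nabla F(u)$ has a $2\pi$-periodic solution with
$A(u)>0$.
\end{Lem}

\begin{proof}
\emph{Approximate solutions.} Fix $n\geq1$. Let $E_n$ be the finite dimensional
space of trigonometric polynomials with frequencies $-n,\dots,n$, and $E_n^+$ the
subspace with frequencies $1,\dots,n$. Let $P_n$ and $P_n^+$ be the orthogonal
projections of $L^2$ onto these spaces. The gradient of $A|_{E_n}$ for the norm
$\|\cdot\|$ is
\[
G_n(u)=-2i\dot u-P_n\nabla F(u).
\]
This vector field on $E_n$ is smooth and grows at most linearly. Its flow
$\phi_s$ is thus defined for all $s$, and $A$ is non-decreasing along it.

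Let $S\subset E_n^+$ be the ellipsoid described in Lemma \ref{Lem:est}(c). For
$s\geq0$ the action is positive on $\phi_s(S)$, so $P_n^+\phi_s$ does not vanish
on $S$, by (a). Hence the map
\[
P_n^+\phi_n:S\longrightarrow E_n^+\setminus\{0\}
\]
is homotopic to the inclusion. As a sphere is not contractible, this map is not
homotopic to a constant. Its image must then meet every ray from the origin,
because the complement of a closed ray is star-shaped. Take the ray through the
loop $e^{it}w_0$, where $w_0\in W\setminus\{0\}$. We obtain $v\in S$ such that
$\phi_n(v)$ has no frequency $k\geq2$. By (b) and (c),
\[
\int_0^n\|G_n(\phi_s(v))\|^2\,ds=A(\phi_n(v))-A(v)\leq C .
\]
So for some $s\in[0,n]$ the loop $u^n=\phi_s(v)$ satisfies
\begin{equation}
\label{eq:approx}
\|G_n(u^n)\|^2\leq\frac Cn,\qquad A(u^n)\geq\frac1{4C}.
\end{equation}

\emph{Passage to the limit.} By \eqref{eq:F} and \eqref{eq:approx}, the sequence
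\[
-2i\dot u^n-3u^n=G_n(u^n)+P_n\bigl(\nabla F(u^n)-3u^n\bigr)
\]
is bounded in $L^2$. Its Fourier coefficients are $(2k-3)u^n_k$, and
$|2k-3|\geq(1+|k|)/3$ for every integer $k$. Thus $\|u^n\|$ and $\|\dot u^n\|$ are
bounded, which makes the $u^n$ uniformly bounded and equicontinuous. A subsequence
converges uniformly to a loop $u$, and along it
\[
-2i\dot u^n=G_n(u^n)+P_n\nabla F(u^n)\longrightarrow\nabla F(u)
\quad\text{in }L^2 .
\]
Integrating in $t$ shows that $u$ is a $C^1$ solution of $-2i\dot u=\nabla F(u)$.
Moreover $\dot u^n\to\dot u$ in $L^2$, so $A(u)=\lim A(u^n)\geq\frac1{4C}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:HZ}]
Let $u$ be given by Lemma \ref{Lem:crit}. It is not constant, by Lemma
\ref{Lem:est}(a). Suppose that $s=|u(t_0)|^2\geq R$ for some $t_0$. On the sphere
$|w|^2=s$ we have $F(w)=m+g(s)$ and $\nabla F(w)=2g'(s)w$. Uniqueness of solutions
then gives $u(t)=e^{ig'(s)(t-t_0)}u(t_0)$, and
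\[
A(u)=sg'(s)-g(s)-m<0,
\]
a contradiction. So $u$ stays in $\{|w|^2<R\}$, where $F=mK$, and
$w(t)=u(-2t/m)$ is the required solution.
\end{proof}

\subsection{Density of the Energy Levels}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Since $\cH_2\subset\cH_0\subset[h_*,\infty)$, it suffices to show that $\cH_2$
meets $(a,b)$ whenever $h_*<a<b<\infty$. Let $f:\R\to[0,1]$ be smooth, equal to
$0$ on $(-\infty,a]$ and to $1$ on $[b,\infty)$, and put $f(+\infty)=1$. The
function $K=f\circ h$ is smooth on each of the open sets $U$ and $\{h>b\}$, which
cover $W$. It vanishes on the non-empty open set $\{h<a\}$ and equals $1$ outside
the unit ball.

By Theorem \ref{Thm:HZ}, $\dot w=-i\nabla K(w)$ has a non-constant periodic
solution. This solution contains no zero of $\nabla K$, so it lies in
$\{a<h<b\}$ and satisfies $\dot w=-if'(h(w))\nabla h(w)$. Consequently $h(w(t))$
is a constant $c\in(a,b)$, and $f'(c)\neq0$. Then $t\mapsto w(t/f'(c))$ is a
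non-constant periodic solution of \eqref{H2}, and Lemma \ref{Lem:lift} gives
$c\in\cH_2$.
\end{proof}

\section{Relative Periodic Orbits with Cyclic Symmetry}
\label{sec:4}

Let $N=Mp$ with $M,p\geq2$. Label the vortices $z_{l,j}$, with $1\leq l\leq M$ and
$j\in\Z/p\Z$, and suppose that $z_{l,j}$ has vorticity $\Gamma_l>0$. The
configurations made of $M$ regular $p$-gons centred at the origin form the complex
subspace
\[
V^{sym}=\{\vz:z_{l,j+1}=e^{2\pi i/p}z_{l,j}\text{ for all }l,j\}\subset V .
\]
The symmetric version of the main theorem, given in \cite[Section 4]{wang}, needs
no new argument.

\begin{Thm}[Wang]
\label{Thm:Sym}
The energies of the NTNRPOs contained in $V^{sym}$ are dense among the energies of
the normalised orbits contained in $V^{sym}$.
\end{Thm}

\begin{proof}
The space $V^{sym}$ is the fixed space of the linear isometry
$(z_{l,j})\mapsto(e^{-2\pi i/p}z_{l,j+1})$, which preserves $H$. So
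$\nabla H(\vz)\in V^{sym}$ for every collision-free $\vz\in V^{sym}$, and such
$\vz$ exist. The equation $z_{1,0}=z_{2,0}$ defines a complex hyperplane of
$V^{sym}$ which has dimension $M-1\geq1$ and consists of collisions. These are the
only properties of $V$ and $W$ used in Sections \ref{sec:2} and \ref{sec:3}.
\end{proof}

\appendix
\section{Relative Periodic Orbits on All But Finitely Many Energy Levels}

Wang remarks in \cite[Section 3.3]{wang} that a contact type condition would give
an orbit on a prescribed level, and verifies such a condition in
\cite{wangsphere} for two identical vortices of high energy on a nearly round
sphere. In the plane it holds on every regular level. We are not aware of an
earlier statement of this fact, although the vector field used below is the
classical Liouville field on the complement of a divisor (compare \cite{biran}).
In this appendix we quote two results.
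\begin{itemize}
\item Every semialgebraic subset of $\R^d$ is a finite union of connected smooth
submanifolds \cite[Section 2.9]{bcr}.
\item (Viterbo \cite{viterbo}) Let $\Sigma$ be a non-empty compact regular level
of a smooth function on an open subset of a symplectic vector space $(W,\omega)$.
Suppose that $\Sigma$ is transverse to a vector field $X$, defined near $\Sigma$,
with $\mathcal L_X\omega=\omega$. Then the Hamiltonian flow has a non-constant
periodic orbit on $\Sigma$.
\end{itemize}

\begin{Thm}
Let $N\geq3$ and assume \eqref{hyp}. Then $\cH_1$ is finite and
$\cH_0\setminus\cH_1\subset\cH_2$.
\end{Thm}

For commensurable vorticities, the finiteness of $\cH_1$ is proved in
\cite[Section 2.2]{wang}. A standard semialgebraic argument covers the general
case.

\begin{proof}
Let $\cM$ be the manifold of collision-free unit vectors of $V$, and let
$\kappa=\frac1{2\pi}\sum_{j<k}\Gamma_j\Gamma_k>0$. For $s>0$ we have
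$H(s\vz)=H(\vz)-\kappa\log s$, so $\langle\nabla H(\vz),\vz\rangle=-\kappa$. Hence
the vector field
\[
Y(\vz)=\nabla H(\vz)+\kappa\vz
\]
is tangent to $\cM$, where it is the gradient of $H|_{\cM}$. A point $\vz\in\cM$
lies on a relative equilibrium exactly when $\nabla H(\vz)\in\R\vz$, that is, when
$Y(\vz)=0$. As $Y$ is rational in the real coordinates, these points form a
semialgebraic set. The function $H$ is constant on every connected submanifold
contained in this set, so $\cH_1$ is finite.

Let $\omega(\xi,\eta)=\langle i\xi,\eta\rangle$. Locally $H$ is the real part of a
holomorphic function $\Phi$, and the Cauchy--Riemann equations give
$\nabla H=-i\nabla\operatorname{Im}\Phi$. The field $\nabla H$ is thus locally
Hamiltonian, and $\mathcal L_Y\omega=2\kappa\omega$. The map
$(e^{i\theta},w)\mapsto e^{i\theta}\sigma(w)$ is a diffeomorphism
$\mathbb S^1\times U\to\cM$, in which
\[
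\langle i\vz,d\vz\rangle=d\theta+\langle iw,dw\rangle .
\]
Taking exterior derivatives, we see that $\omega|_{\cM}$ is the pull-back of
$\omega|_W$ by the projection $\cM\to U$. Since $Y$ commutes with rotations, it
projects to a vector field $\bar Y$ on $U$, with
\[
\mathcal L_{\bar Y}\omega=2\kappa\omega,\qquad dh(\bar Y)=|Y\circ\sigma|^2 .
\]
If $c\in\cH_0\setminus\cH_1$, then $dh(\bar Y)>0$ on the non-empty compact set
$h^{-1}(c)$. Viterbo's theorem applies with $X=\bar Y/(2\kappa)$, and Lemma
\ref{Lem:lift} gives $c\in\cH_2$.
\end{proof}

\end{document}
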